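\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}[equation]{Theorem}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{tab}[equation]{Table}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\aspan}{\overline{\operatorname{span}}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\wedge}

\begin{document}
\title[Vector fields on powers]{Vector fields on powers of a manifold}
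\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every closed manifold $M$, the upper bound for the span of $M^k$ given by Euler classes in complex cobordism is attained to within $o(k)$. The corresponding bounds for immersions and embeddings are sharp in the same sense. If $M$ is orientable and its homology has no $2$-torsion, we obtain a closed formula for the leading term. For products of many real projective spaces of bounded dimension, the Stiefel--Whitney bound is asymptotically exact, so span is far from additive.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Write $\Span(\xi)$ for the greatest number of everywhere independent sections of a real vector bundle $\xi$. The {\bf span} of a closed connected smooth manifold $M$ is that of its tangent bundle $\tau M$. Let $P^m$ be real projective space and $\nu$ the $2$-adic valuation. By Adams' theorem \cite{Ad}, the span of $P^m$ is $V(m)=8a+2^b-1$, where $\nu(m+1)=4a+b$ and $0\le b\le3$. Vector fields on the factors give vector fields on a product, and Stiefel--Whitney classes limit their number, so
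\begin{equation}\label{two}
\sum_{i=1}^kV(m_i)\le\Span(P^{m_1}\times\cdots\times P^{m_k})\le\sum_{i=1}^k\bigl(2^{\nu(m_i+1)}-1\bigr).
\end{equation}
For $k=2$, Davis \cite{Da} asked whether the first inequality is always an equality, and he improved the second exponentially by computing an Euler class in $BP$-cohomology.

Behind this lies a general problem: how many new vector fields are created by forming products, and what prevents there being more? We solve it to first order when the number of factors is large. For projective spaces, the right side of (\ref{two}) turns out to be the correct one.

\begin{thm}\label{proj}
Fix $m\ge1$. Uniformly for $m_1,\ldots,m_k\le m$,
$$\Span(P^{m_1}\times\cdots\times P^{m_k})=\sum_{i=1}^k\bigl(2^{\nu(m_i+1)}-1\bigr)-o(k).$$
If $2^{h-1}\le m<2^h$, the immersion and embedding dimensions of $(P^m)^k$ are both $(2^h-1)k+o(k)$.
\end{thm}

Thus $(P^{15})^k$ has $15k-o(k)$ independent vector fields, of which the factors supply only $8k$. The equality $\Span((P^m)^k)=kV(m)$ holds for all $k$ exactly when $16\nmid m+1$.

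Our main result applies to every manifold, and indeed to every real vector bundle $\xi$ over a connected finite complex $X$. Let $\xi^{\times k}$ be the product bundle over $X^k$. Span is superadditive, so the limit
$$\aspan(\xi)=\lim_{k\to\infty}\tfrac1k\Span(\xi^{\times k})$$
exists. Any real vector bundle $\eta$ over a space $B$ has an Euler class $e(\eta)$ in the twisted cobordism group $\widetilde{MU}{}^0(B^{-\eta})$; if $\eta$ is complex, this is its top Conner--Floyd Chern class. Let $\lambda$ and $L$ be the real and complex Hopf bundles. Define $\Span_{MU}(\xi)$ to be the largest $s\le\rank\xi$ such that
\begin{equation}\label{euler}
e(\xi\otimes\lambda)=0\text{ over }X\times P^{s-1}\quad\text{and}\quad e(\xi\otimes_\R L)=0\text{ over }X\times CP^{s-1}.
\end{equation}
The first class is the obstruction used by Astey \cite{As}, Song and Wilson \cite{SW}, and Davis. The second condition says that the Conner--Floyd classes $c_i(\xi\otimes\C)$ vanish for $i>\rank\xi-s$. We show that, asymptotically, there are no other obstructions.

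\begin{thm}\label{main}
For every real vector bundle $\xi$ over a connected finite complex,
$$\Span(\xi)\le\Span_{MU}(\xi)\le\aspan(\xi).$$
Consequently $\Span(\xi^{\times k})=\Span_{MU}(\xi^{\times k})-o(k)$. In particular, for every closed connected manifold $M$,
$$\Span(M^k)=\Span_{MU}(\tau(M^k))-o(k).$$
\end{thm}

No metastable range is assumed: the number of sections may be nearly the whole rank, as it is for $(P^{15})^k$.

Our third result evaluates the limit. Let $\gd(\xi)$ be the least rank of a bundle stably equivalent to $\xi$, and put $\gamma(\xi)=\lim\frac1k\gd(\xi^{\times k})$. If $M$ has dimension $n$, its $k$th power has immersion and embedding dimensions $(n+\gamma(-\tau M))k+o(k)$. Its span is $(n-\gamma(\tau M))k+o(k)$ if $\chi(M)=0$, and is $0$ otherwise. See Proposition \ref{transl}.

For a complex bundle $\omega$, let $d(\omega)$ be the largest $i$ such that $c_i(\omega)$ is nonzero in some Morava $K$-theory. All primes and heights are allowed, including rational and mod $p$ cohomology. If $\xi$ is orientable and $w_2(\xi)$ has an integral lift $u$, write the rational Pontryagin class of $\xi$ formally as $\prod(1+y_i^2)$, and let $\mu(\xi)$ be the least integer $\mu$ such that
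$$2^\mu\exp(u/2)\prod\cosh(y_i/2)\in\ch KU^0(X).$$
This does not depend on $u$. It is the quantity underlying the integrality theorems of Atiyah and Hirzebruch \cite{AH} and Mayer \cite{May}.

\begin{thm}\label{formula}
If $\xi$ is orientable and $H^*(X;\Z)$ has no $2$-torsion, then
$$\gamma(\xi)=\max\{2\mu(\xi),\,d(\xi\otimes\C)\}.$$
If $H^*(X;\Z)$ is torsion-free, then $d(\xi\otimes\C)=2\max\{i:p_i(\xi)\ne0\}$.
\end{thm}

For example, the embedding dimension of $(CP^n)^k$ is $(4n-2\alpha(n))k+o(k)$, where $\alpha(n)$ is the number of ones in the binary expansion of $n$. Section \ref{pfs} contains the proofs. Section \ref{nums} works out examples, sets them beside earlier bounds, and says what our method leaves undecided.

\section{Proofs}\label{pfs}
The three theorems are proved in the order stated. Throughout, $X$ is a connected finite complex of dimension $D\ge1$. Always $\gamma(\xi)\le\rank\xi-\aspan(\xi)$, and equality holds when $\rank\xi>D$, because stably isomorphic bundles of rank exceeding the dimension of the base are isomorphic. We start with a standard translation.

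\begin{prop}\label{transl}
Let $M$ be a closed connected $n$-manifold. The immersion and embedding dimensions of $M^k$ are $(n+\gamma(-\tau M))k+o(k)$. If $\chi(M)=0$, then $\Span(M^k)=(n-\gamma(\tau M))k+o(k)$.
\end{prop}
\begin{proof}
The claim about immersions follows from Hirsch's theorem \cite{Hi}. Let $f\colon M^j\to\R^N$ be an immersion and $g\colon M^j\to\R^a$ an embedding. The map $(x,v)\mapsto(f(x),g(x)+v)$ is an embedding for $v$ in a small ball, so $M^j\times\R^a$ embeds in $\R^N\times\R^a$. Using this $k$ times embeds $M^{jk}\times\R^a$ in $\R^{Nk+a}$. Since embedding dimension is subadditive, it grows at the same rate as immersion dimension.

Clearly $\Span(M^k)\le nk-\gd(\tau(M^k))$. If $\chi(M)=0$, then $\tau(M^{k+1})$ contains the pullback of $\tau(M^k)\oplus\R$, which has $nk+1-\gd(\tau(M^k))$ independent sections.
\end{proof}

We use spectra parametrized by a space $B$, and write $\Gamma(B;-)$ for the spectrum of sections. A map of parametrized spectra, or of diagrams, is called \emph{null} only when it has a coherent nullhomotopy, that is, when it is null in the relevant $\infty$-category of functors. Postnikov sections are denoted by $(-)_{\le n}$.

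For a fibration $E\to B$, let $E^\diamond$ be the fiberwise unreduced suspension, with poles $0$ and $\infty$, based at $\infty$. The pole $0$ defines a class
$$e(E)\in\pi_0\Gamma(B;MU\w E^\diamond).$$
For the sphere bundle of $\eta$ this is $e(\eta)$. The fiberwise cofiber sequence $E_+\to S^0\to E^\diamond$ shows that $e(E)=0$ if and only if $MU\w E_+\to MU$ is a split epimorphism of $MU$-modules over $B$. Let $V_t(\xi)$ be the bundle of orthonormal $t$-frames in $\xi$. The following result is our source of sections.

\begin{thm}\label{source}
If $1\le t\le\rank\xi$ and $e(V_t(\xi))=0$, then $\aspan(\xi)\ge t$.
\end{thm}

It rests on the quantitative form of the nilpotence theorem of Devinatz, Hopkins, and Smith \cite{DHS}. This form is due to Hopkins and Smith, and a proof is published in \cite{Mat}.

\begin{thm}[Hopkins--Smith]\label{nilp}
Let $I$ be the fiber of the unit $S\to MU$. There is a function $g(n)=o(n)$ such that the composite $I^{\w g(n)}\to S\to S_{\le n}$ is null.
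\end{thm}

It makes no difference whether this is stated integrally or one prime at a time. At $p$ one may replace $MU$ by $BP$, and then any number of factors exceeding $n/(2p-3)$ suffices by connectivity. So only finitely many primes matter in proving $g(n)\le\eps n$ for large $n$.

We need two lemmas. Given maps $f_i\colon A_i\to B_i$, $1\le i\le k$, in a symmetric monoidal stable $\infty$-category, put
$$\Phi_t(f)=\hocolim_{T\subset\{1,\ldots,k\},\ |T|\ge t}\ \bigotimes_{i\in T}A_i\otimes\bigotimes_{i\notin T}B_i .$$
These objects form a sequence $\Phi_k\to\cdots\to\Phi_0=\bigotimes B_i$.

\begin{lem}\label{filt}
Suppose each $f_i$ is the direct sum of a map $f_i'$ and a map $N_i\to0$. Then the sequence $\Phi_\bullet(f)$ is the direct sum of $\Phi_\bullet(f')$ and a sequence all of whose maps are null.
\end{lem}
\begin{proof}
The construction is additive in each $f_i$. It therefore suffices to show that the maps are null when one $f_i$ has the form $N\to0$. Let $\Psi_\bullet$ be the sequence formed from the other $k-1$ maps, with $\Psi_{-1}=\Psi_0$ and $\Psi_k=0$. In general $\Phi_t$ is the pushout of $A_i\otimes\Psi_{t-1}\leftarrow A_i\otimes\Psi_t\to B_i\otimes\Psi_t$, so here it is $N\otimes(\Psi_{t-1}/\Psi_t)$. The map $\Psi_t/\Psi_{t+1}\to\Psi_{t-1}/\Psi_t$ factors through $\Psi_t/\Psi_t=0$.
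\end{proof}

The second lemma passes from spectra to spaces. It is in the spirit of the nilpotence estimates of Arkowitz and Strom \cite{AS}. Fix a base $B$ and an integer $n\ge1$. Call a map $Y\to Y'$ of fibrations over $B$ \emph{negligible} if $\Sigma^\infty Y^\diamond\to(\Sigma^\infty Y'^\diamond)_{\le n+1}$ is null over $B$. A negligible map followed by any map is negligible.

\begin{lem}\label{double}
Let $Y\to Y'$ be negligible, and let $Y'$ have $c$-connected fibers, $c\ge1$. Then $Y\to Y'$ factors, up to fiberwise homotopy, through a fibration with $\min(2c,n)$-connected fibers.
\end{lem}
\begin{proof}
Let $Q=\Omega^\infty(\Sigma^\infty Y'^\diamond)_{\le n+1}$, formed fiberwise, and let $T$ be the fibration of paths in $Q$ from the image of $0$ to the image of $\infty$. Meridians give a map $Y'\to T$. On the fiber over $b$ it is equivalent to $Y'_b\to\Omega^\infty(\Sigma^\infty Y'_b)_{\le n}$, which is $\min(2c+1,n+1)$-connected by Freudenthal's theorem.

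By hypothesis $Y^\diamond\to Q$ extends over the fiberwise cone on $Y^\diamond$. So $Y\to T$ factors through the fibration of paths from $0$ to $\infty$ in this cone, whose fibers are contractible. Hence $Y\to T$ is fiberwise homotopic to a composite $Y\to B\to T$, where $B\to T$ is a section. The fiberwise homotopy fiber of $Y'\to T$ over this section has the required properties.
\end{proof}

For $0\le s<k$, let $W(k,s)\subset\R^k$ be the Reed--Solomon code consisting of the vectors $(p(1),\ldots,p(k))$, where $p$ is a polynomial of degree less than $k-s$. It has dimension $k-s$, and its nonzero vectors have more than $s$ nonzero coordinates. Applying linear functionals, we see that the same is true of the nonzero vectors in $W(k,s)\otimes A\subset A^k$, for any vector space $A$.

\begin{proof}[Proof of Theorem \ref{source}]
Let $E=V_t(\xi)$, and let $CE$ be its fiberwise cone. Let $Z_s\subset(CE)^k$ consist of the $k$-tuples with at most $s$ entries outside $E$. This is a bundle over $X^k$. Its fibers are $(s-1)$-connected: using reduced cones, the contractible fiber of $(CE)^k$ is obtained from the fiber of $Z_s$ by attaching cells of dimension greater than $s$.

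In $MU$-modules over $X^k$, the object $MU\w(Z_s)_+$ is $\Phi_{k-s}$ for the $k$ pullbacks of $MU\w E_+\to MU$. Since $e(E)=0$, Lemma \ref{filt} applies with each $f'_i$ the identity of $MU$. The sequence $\Phi_\bullet(f')$ is then constant, and $MU\w Z_s^\diamond$ is the cofiber of $\Phi_{k-s}\to\Phi_0$. It follows that every map
$$MU\w Z_s^\diamond\to MU\w Z_{s+1}^\diamond$$
is null over $X^k$. Thus $\Sigma^\infty Z_s^\diamond\to\Sigma^\infty Z_{s+1}^\diamond$ lifts to $I\w Z_{s+1}^\diamond$, and a composite of $g$ such maps lifts to $I^{\w g}\w Z_{s+g}^\diamond$.

Put $n=kD$ and $g=g(n+1)=o(k)$. For a connective spectrum $A$, the map $A\to A_{\le n+1}$ factors naturally through $S_{\le n+1}\w A$. So Theorem \ref{nilp} shows that every inclusion $Z_s\to Z_{s+g}$ is negligible.

Fix $0<\eps<1$ and a positive integer $u$ with $2^u\eps>D$, and take $s=\lfloor\eps k\rfloor$. For large $k$ we have $ug\le s$ and $2^u(s-1)\ge n$. For $0\le i\le u$ we construct maps of fibrations
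$$Z_{s-ig}\to Y_i\to Z_s$$
such that $Y_i$ has $\min(2^i(s-1),n)$-connected fibers. Take $Y_0=Z_s$. Given $Y_i$, apply Lemma \ref{double} to the negligible map $Z_{s-(i+1)g}\to Z_{s-ig}\to Y_i$ to obtain $Y_{i+1}$. The fibers of $Y_u$ are $n$-connected and $\dim X^k=n$. Therefore $Y_u$, and hence $Z_s$, has a section.

Scaling frames maps $CE$ to $\Hom(\R^t,\xi)$. Our section thus gives bundle maps $\phi_i\colon\R^t\to\mathrm{pr}_i^*\xi$ over $X^k$, at most $s$ of which fail to be injective at any one point. Then $\bigoplus\phi_i$ is everywhere injective on $W(k,s)\otimes\R^t$. So $\Span(\xi^{\times k})\ge t(k-s)\ge(1-\eps)tk$ for large $k$.
\end{proof}

The next lemma locates the top Conner--Floyd class of a power.

\begin{lem}\label{chern}
Let $\omega$ be a complex bundle over $X$, and let $d=d(\omega)$. There is a constant $C$ such that, in $MU^*(X^j)$, we have $c_{dj}(\omega^{\times j})\ne0$, while $c_i(\omega^{\times j})=0$ for all $i>dj+C$.
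\end{lem}
\begin{proof}
The first claim follows from the K\"unneth theorem in a Morava $K$-theory in which $c_d(\omega)\neq0$. The map $f\colon X_+\to BU/BU(d)$ defined by $\omega$ is zero in every Morava $K$-theory, since the reduced cohomology of its target is the ideal $(c_{d+1},c_{d+2},\ldots)$. By \cite[Theorem 3]{HS}, a map from a finite spectrum to a $p$-local spectrum is smash nilpotent if it is zero in $K(n)$-homology for $0\le n\le\infty$. Being rationally trivial, the stable class of $f$ has finite order, so only finitely many primes are involved. Hence some $f^{\w q}$ is stably null.

Each $c_i(\omega)$ with $i>d$ factors through $f$, so any external product of $q$ such classes is zero. By the Whitney formula we may take $C=q\rank_\C\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}]
We first show that the real bundle underlying a complex bundle $\omega$ of rank $N$ satisfies
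\begin{equation}\label{cx}\gamma(\omega)\le2d(\omega).\end{equation}
We may assume $d=d(\omega)<N$. Take $j$ large, and let $E$ be the bundle of complex $t$-frames in $\omega^{\times j}$, with $t=(N-d)j-C$. It is an iterated sphere bundle, and the successive Euler classes are pullbacks of the classes $c_i(\omega^{\times j})$ with $i>dj+C$. These vanish, so $MU\w E_+\to MU$ is a composite of split epimorphisms and $e(E)=0$. Since $E$ maps to the real frame bundle $V_{2t}(\omega^{\times j})$, Theorem \ref{source} gives $j\cdot\aspan(\omega)\ge2t$. Letting $j\to\infty$ proves (\ref{cx}).

Now let $x=c_1(\lambda\otimes\C)$ in a Morava $K$-theory of $P^m$. Then $2x=0$, since either $2=0$ in the coefficients, or $2$ is invertible and $x=0$. Also $x^i=0$ when $2i>m$.

If $m=2N-1$, then $\tau P^m$ is stably $N(\lambda\otimes\C)$, with Chern class $(1+x)^N$. The coefficient $\binom Ni$ is even for $N-2^{\nu(N)}<i<N$. So (\ref{cx}) gives $\gamma(\tau P^m)\le m+1-2^{\nu(m+1)}$, and by Proposition \ref{transl}
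$$\Span((P^m)^k)\ge(2^{\nu(m+1)}-1)k-o(k).$$
For even $m$ this is trivial. Collecting equal factors gives the lower bound for a general product, and (\ref{two}) is the upper bound.

Next let $2^{h-1}\le m<2^h$. Stably $-\tau P^m=(2^h-m-1)\lambda+\omega$, where $\omega=-2^{h-1}(\lambda\otimes\C)$. The total Chern class of $\omega$ is $1$ in every Morava $K$-theory, so $\gamma(\omega)=0$. Since $\gamma$ is subadditive under Whitney sum, $\gamma(-\tau P^m)\le2^h-m-1$. Equality holds because the Stiefel--Whitney class of $-\tau P^m$ in degree $2^h-m-1\le m$ is nonzero. Proposition \ref{transl} completes the proof.
\end{proof}

We turn to Theorem \ref{main}. The difficulty is that a real frame bundle, unlike a complex one, is a tower of sphere bundles whose Euler classes do not come from the base. We will express $e(V_t(\xi))$ as the coherent family of classes $e(U\otimes\xi)$, indexed by the nonzero subspaces $U\subset\R^t$. Condition (\ref{euler}) concerns only lines and oriented planes, and it says nothing about coherence. The point is that in a high power of $\xi$ both defects can be repaired by sacrificing a bounded number of factors.

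Fix $l\ge1$. Let $\cJ$ be the topological category of real inner product spaces of dimension at most $l$ and isometric embeddings. Let $\cC$ be the $\infty$-category of functors from $\cJ$ to $MU$-modules, with the objectwise smash product over $MU$. Call a map in $\cC$ \emph{abelian-null} if, for each $U$ and each closed abelian subgroup $H\subset O(U)$, its value at $U$ is null as a map of $MU$-modules over $BH$. The first half of the next proof is descent along the flag manifold, as in \cite{MNN}.

\begin{lem}\label{descent}
Any composite of $q=l^2(l+1)$ abelian-null maps is null.
\end{lem}
\begin{proof}
Fix $U$, let $G=O(U)$, and work over $BG$. The manifold $F$ of complete flags in $U\otimes\C$ is a finite $G$-complex of dimension less than $l^2$. Its isotropy groups lie in maximal tori of the unitary group, and so are abelian. By the projective bundle theorem, $MU\w F_+\to MU$ is a split epimorphism over $BG$.

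Let $A_0\to A_1\to\cdots$ be the values at $U$ of a sequence of abelian-null maps. We claim that $F^{(i)}_+\w A_0\to A_0\to A_{i+1}$ is null, where $F^{(i)}$ is the equivariant $i$-skeleton. By induction, the corresponding map to $A_i$ factors through $(F^{(i)}/F^{(i-1)})\w A_0$. This is a sum of objects induced from abelian subgroups, so by adjunction the composite with $A_i\to A_{i+1}$ is null. This proves the claim. Together with the splitting, it shows that a composite of $l^2$ abelian-null maps is null over every $BO(U)$.

For $A\in\cC$, let $A^{\ge a}\to A$ be the functor which agrees with $A$ in dimensions at least $a$ and is zero in lower dimensions. A map $A^{\ge a}\to B^{\ge a}/B^{\ge a+1}$ is the same thing as a map $A(\R^a)\to B(\R^a)$ over $BO(a)$. So if $A\to B$ is null over $BO(a)$, then $A^{\ge a}\to B^{\ge a}$ lifts to $B^{\ge a+1}$. Apply this for $a=0,\ldots,l$ to $l+1$ successive blocks of $l^2$ maps, and note that $B^{\ge l+1}=0$.
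\end{proof}

Define functors on $\cJ$ by
$$F_j(U)=\Gamma\bigl(X^j;MU\w S^{U\otimes\xi^{\times j}}\bigr),\qquad N_t(U)=\Hom(\R^t,U)-\{0\}.$$
The zero sections give a map $e_j\colon MU\to F_j$ in $\cC$.

\begin{prop}\label{coh}
Suppose (\ref{euler}) holds for some $s\ge1$. If $j>q$ and $t\le s(j-q)$, then the composite
$$MU\w(N_t)_+\longrightarrow MU\xrightarrow{\ e_j\ }F_j$$
is null in $\cC$.
\end{prop}
\begin{proof}
We first show that the composite $f\colon MU\w(N_s)_+\to MU\to F_1$ is abelian-null. The cofiber of $N_s(U)_+\to S^0$ is $S^{U\otimes\R^s}$. So, for a representation $U$ of $H$, the map $f(U)$ is null over $BH$ exactly when $e_1(U)$ extends to a map
$$MU\w S^{U\otimes\R^s}\to F_1(U)$$
over $BH$. Extensions for $U$ and $U'$ multiply to give one for $U\oplus U'$. A real representation of a compact abelian group is a sum of pullbacks of the standard representations of $O(1)$ and $SO(2)$, so it is enough to treat these two. In these cases $H$ acts freely on $N_s(U)$, with quotient homotopy equivalent to $P^{s-1}$ or $CP^{s-1}$. The homotopy classes of $f(U)$ are then precisely the two Euler classes in (\ref{euler}), which vanish.

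Form $\Phi_\bullet(f)$ in $\cC$ from $j$ copies of $f$. Over each $BH$, the null map $f$ is the direct sum of $0\to F_1$ and $MU\w(N_s)_+\to0$. For the map $0\to F_1$, the object $\Phi_i$ is zero whenever $i\ge1$. Hence, by Lemma \ref{filt}, every $\Phi_{i+1}(f)\to\Phi_i(f)$ is abelian-null. By Lemma \ref{descent}, $\Phi_q(f)\to\Phi_0(f)=F_1^{\otimes j}$ is null.

Let $O_q(U)\subset\Hom(\R^s,U)^j$ be the space of tuples with at least $q$ nonzero entries. For $|T|\ge q$ it contains the open set on which the entries indexed by $T$ are nonzero, and it is the homotopy colimit of these sets. So $MU\w(O_q)_+\to MU$ is the map $\Phi_q\to\Phi_0$ formed from $j$ copies of $MU\w(N_s)_+\to MU$. By naturality,
$$MU\w(O_q)_+\to MU\to F_1^{\otimes j}\to F_j$$
factors through $\Phi_q(f)\to\Phi_0(f)$, and is null. Finally, $O_q(U)$ contains all nonzero vectors of $W(j,q)\otimes\Hom(\R^s,U)$. This gives a natural map $N_t\to O_q$ for $t\le s(j-q)$.
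\end{proof}

Let $\cP$ be the poset of nonzero subspaces of $\R^t$, and $\cP_l$ the subposet of those of dimension at most $l$. As in \cite{We}, the spaces of chains carry their usual topology when we form homotopy limits. Equivalently, $\cP_l$ is the $\infty$-category of nonzero objects of $\cJ$ equipped with an isometric embedding in $\R^t$. The next lemma is a form of a familiar fact from orthogonal calculus \cite{We}. We prove it with Vassiliev's resolution of the singular matrices \cite{Va}.

\begin{lem}\label{stiefel}
Let $\eta$ be an inner product space of dimension $N\ge t\ge1$. There is a map
$$\Sigma^\infty V_t(\eta)^\diamond\to\holim_{U\in\cP_l}\Sigma^\infty S^{U\otimes\eta}$$
of spectra over $BO(\eta)$ which takes the pole $0$ to the family of zero vectors, and whose fiber is $(l+1)(N-t)$-connected.
\end{lem}
\begin{proof}
Let $H=\Hom(\R^t,\eta)$, let $\Delta\subset H$ be the set of noninjective maps, and let $\Delta^+\subset S^H$ be its one-point compactification. Then $V_t(\eta)\simeq H-\Delta$. Alexander duality identifies $\Sigma^\infty V_t(\eta)^\diamond$ with the spectrum of stable maps $\Delta^+\to S^H$, and the pole $0$ with the inclusion.

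For $U\in\cP$, let $H_U\subset\Delta$ be the vector space of maps vanishing on $U$. The map $\hocolim_{\cP^{op}}S^{H_U}\to\Delta^+$ is a map of compact polyhedra. Its fiber over $\phi\in\Delta$ is the realization of the poset of nonzero subspaces of $\ker\phi$, which is a cone, and its fiber over $\infty$ is a point. By the Vietoris--Begle theorem it is a stable equivalence.

We have $H=H_U\oplus\Hom(U,\eta)$, where maps on $U$ are extended by zero on $U^\perp$. Translation by $\Hom(U,\eta)=U\otimes\eta$ identifies $\Sigma^\infty S^{U\otimes\eta}$ with the spectrum of stable maps $S^{H_U}\to S^H$. This identification is natural in $U$ and takes $0$ to the inclusion. All these constructions respect the action of $O(\eta)$, and they give
$$\Sigma^\infty V_t(\eta)^\diamond\simeq\holim_{U\in\cP}\Sigma^\infty S^{U\otimes\eta}.$$

Now restrict to $\cP_l$. The fiber of the restriction is built from finitely many spectra $\Sigma^{-i}\Gamma(G;\Sigma^\infty S^{U_i\otimes\eta})$. Here $G$ is a manifold of chains $U_0\subsetneq\cdots\subsetneq U_i$ of fixed dimensions, and $a=\dim U_i>l$. We have $i\le a-1$ and $\dim G\le a(t-a)+\binom a2$. So all cells have dimension at least
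$$aN-a(t-a)-\tbinom a2-(a-1)=a(N-t)+\tbinom a2+1,$$
which exceeds $(l+1)(N-t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\xi$ has $s$ independent sections, the bundles in (\ref{euler}) contain $s\lambda$ and $sL$, which have nowhere zero sections. This is the first inequality.

For the second, we may assume $s=\Span_{MU}(\xi)\ge1$. Fix $0<\eps<1$, choose $l\ge D/\eps$, and let $q=l^2(l+1)$. Take $j$ so large that $t=\lfloor(s-\eps)j\rfloor$ satisfies $1\le t\le s(j-q)$. The rank $N$ of $\xi^{\times j}$ satisfies $N-t\ge\eps j$, so $(l+1)(N-t)>\dim X^j$. Apply Lemma \ref{stiefel} fiberwise. Its homotopy limit is finite, and so commutes with smashing with $MU$. We obtain an injection
$$\pi_0\Gamma\bigl(X^j;MU\w V_t(\xi^{\times j})^\diamond\bigr)\longrightarrow\pi_0\holim_{U\in\cP_l}F_j(U),$$
which takes $e(V_t(\xi^{\times j}))$ to the restriction of $e_j\colon MU\to F_j$ to $\cP_l$.

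On $\cP_l$, the functor $N_t$ has a subfunctor consisting of those $\phi\colon\R^t\to U$ for which the composite $\R^t\to U\subset\R^t$ has positive trace. Its values are open half-spaces, hence contractible. So $MU\w(N_t)_+\to MU$ is a split epimorphism over $\cP_l$, and Proposition \ref{coh} shows that $e_j$ is null there. Therefore $e(V_t(\xi^{\times j}))=0$, and Theorem \ref{source} gives
$$j\cdot\aspan(\xi)=\aspan(\xi^{\times j})\ge t.$$
Letting $j\to\infty$ and then $\eps\to0$, we get $\aspan(\xi)\ge s$.

Applying the two inequalities to $\xi^{\times k}$ gives
$$\Span(\xi^{\times k})\le\Span_{MU}(\xi^{\times k})\le k\cdot\aspan(\xi)=\Span(\xi^{\times k})+o(k),$$
which proves the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
We may assume that $\xi$ has even rank $2m>D$, so that it has a nowhere zero section. Write $\mu=\mu(\xi)$ and $d=d(\xi\otimes\C)$. We claim that, for $t\ge1$,
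\begin{equation}\label{claim}
e(\xi\otimes\lambda)=0\text{ over }X\times P^{2t}\quad\Longleftrightarrow\quad t\le m-1-\mu.
\end{equation}
The class vanishes on $X\times *$, and $\xi\otimes\lambda$ is orientable. So the class is $2$-primary torsion, and we may localize at $2$. Then $H^*(X)$ and $KU^*(X)$ are free.

Since there is no $2$-torsion, $\xi$ has a spin$^c$ structure. Let $S^\pm$ be the half-spin bundles. Clifford multiplication by a nowhere zero section gives $S^+\cong S^-$, so
$$\ch S^+=2^{m-1}\exp(u/2)\prod\cosh(y_i/2).$$
Clifford multiplication from $S^+$ to $S^-\otimes\lambda$ is a $KU$-Thom class for $\xi\otimes\lambda$. The corresponding Euler class is
$$S^+\otimes(1-\lambda\otimes\C)\in KU^0(X)\otimes\widetilde{KU}{}^0(P^{2t})=KU^0(X)/2^t.$$
It vanishes if and only if $2^t$ divides $S^+$, that is, if and only if $t\le m-1-\mu$. This is (\ref{claim}) with $KU$ in place of $MU$.

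The ring map $MU\to KU$ now gives the forward implication in (\ref{claim}). For the converse, let $R=KU\w MU$. If the $KU$-Euler class vanishes, so does the $R$-Euler class. It thus suffices to show that the twisted $MU$-cohomology of $X\times P^{2t}$ injects into its twisted $R$-cohomology. By the Hattori--Stong theorem \cite{Ha}, $\pi_*MU\to\pi_*R$ is a split injection of abelian groups, so the map of Atiyah--Hirzebruch spectral sequences is injective at $E_2$. The spectral sequence for $R$ is untwisted by the Thom class. It collapses for $X$, whose cohomology is free, and for $P^{2t}$, where it lies in even degrees, and hence for their product. So the spectral sequence for $MU$ collapses too, and the map is injective. This proves (\ref{claim}).

Still localized at $2$, we have $KU^*(X^k)=KU^*(X)^{\otimes k}$. A tensor power of an element not divisible by $2$ is not divisible by $2$, so $\mu(\xi^{\times k})=k\mu$. By (\ref{claim}), the largest $s$ for which $\xi^{\times k}$ satisfies the first condition in (\ref{euler}) is $(2m-2\mu)k+O(1)$. By Lemma \ref{chern}, the largest $s$ for which it satisfies the second is $(2m-d)k+O(1)$. Theorem \ref{main} gives $\aspan(\xi)=2m-\max\{2\mu,d\}$, which is the formula for $\gamma(\xi)$.

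Finally, suppose $H^*(X;\Z)$ is torsion-free, and let $p_r$ be the top nonzero Pontryagin class of $\xi$. Rational cohomology shows that $d\ge2r$. The map $X_+\to BU/BU(2r)$ is zero in rational homology, so the Conner--Floyd classes $c_i(\xi\otimes\C)$ with $i>2r$ are torsion. Since $MU^*(X)$ is torsion-free, they vanish, and $d=2r$.
\end{proof}

\section{Numerical results}\label{nums}
We know of no published lower bound for the span of a product of real projective spaces beyond the one in (\ref{two}). Table \ref{tab1} shows how the number of vector fields per factor on $(P^m)^k$ changes with $k$. The column $k=1$ is Adams' value $V(m)$. The column $k=2$ is half of Davis' upper bound \cite[Theorem 1.4]{Da}, except in the first row, which uses (\ref{two}). The last column is the limit given by Theorem \ref{proj}.

\medskip
\noindent\begin{minipage}{\textwidth}
\begin{tab}\label{tab1}{Values of $\frac1k\Span((P^m)^k)$}
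\begin{center}
\begin{tabular}{c|ccc}
&$k=1$&$k=2$&$k\to\infty$\\
$\nu(m+1)$&exact&at most&exact\\
\hline
$4$&$8$&$15$&$15$\\
$5$&$9$&$23$&$31$\\
$6$&$11$&$26$&$63$\\
$7$&$15$&$43$&$127$\\
$8$&$16$&$51$&$255$\\
$9$&$17$&$54$&$511$\\
$10$&$19$&$83$&$1023$
\end{tabular}
\end{center}
\end{tab}
\end{minipage}
\medskip

The exponential gain of \cite{Da} over the Stiefel--Whitney bound therefore disappears as factors are added. Immersions behave in the same way. For $m=2^h-1$, James \cite{Ja} showed that $P^m$ needs codimension at least $m-2h-O(1)$, whereas $(P^m)^k$ embeds with codimension $o(k)$.

For complex projective spaces, the obstruction found by Atiyah and Hirzebruch \cite{AH} does persist, and it gives the exact answer.

\begin{cor}\label{CP}
The immersion and embedding dimensions of $(CP^n)^k$ are
$$(4n-2\alpha(n))k+o(k).$$
\end{cor}
\begin{proof}
Write $KU^0(CP^n)=\Z[y]/(y^{n+1})$ with $y=L-1$. The class defining $\mu(-\tau CP^n)$ can be taken to be the Chern character of $(1+y/2)^{-n-1}$. Hence
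$$\mu=\max_{0\le i\le n}\Bigl(i-\nu\tbinom{n+i}i\Bigr)=\max_{0\le i\le n}\bigl(i+\alpha(n+i)-\alpha(i)-\alpha(n)\bigr).$$
Now $\alpha(n+i)\le\alpha(2i)+\alpha(n-i)\le\alpha(i)+n-i$, with equality when $i=n$. So $\mu=n-\alpha(n)$. The Pontryagin classes give $d\le2\lfloor n/2\rfloor\le2(n-\alpha(n))$. Apply Theorem \ref{formula} and Proposition \ref{transl}.
\end{proof}

For $CP^7$, the normal Stiefel--Whitney classes vanish and $d=6$, while $\gamma=2\mu=8$. So the term $2\mu$ in Theorem \ref{formula} cannot be omitted.

The other term requires Morava $K$-theories of every height. Let $p$ be an odd prime and $h\ge1$. Let $X$ be the lens space of dimension $2p^{2h}-1$ with fundamental group $\Z/p^2$, and let $\xi$ be a stable inverse of the real bundle underlying $L^{\otimes p}$. All its Stiefel--Whitney and integral Pontryagin classes are trivial, and $\mu(\xi)=0$. In $K(n)^*(X)$ at $p$, with the $p$-typical orientation, the Gysin sequence shows that $x=c_1(L)$ has $x^i\ne0$ exactly when $i<p^{2\min(n,h)}$. Also
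$$c(\xi\otimes\C)=\bigl(1-v_n^2x^{2p^n}\bigr)^{-1}.$$
The top nonzero Chern class has index $p^n-1$ for $n\le h$, index $p^{2h-n}-1$ for $h\le n\le2h$, and index $0$ in all other Morava $K$-theories. Therefore $\gamma(\xi)=p^h-1$, and $K(h)$ is the only Morava $K$-theory which gives this bound.

Our results have three limitations. They concern many factors, and do not address Davis' question for exactly two. The error $o(k)$ comes from Theorem \ref{nilp}, and we have no explicit rate for it. Finally, outside the hypotheses of Theorems \ref{proj} and \ref{formula}, we identify $\aspan(\xi)$ as the limit of $\frac1k\Span_{MU}(\xi^{\times k})$ but give no closed formula for it.

\begin{thebibliography}{99}
\bibitem{Ad} J.F.Adams, {\em Vector fields on spheres}, Annals of Math {\bf 75} (1962) 603--632.
\bibitem{AS} M.Arkowitz and J.Strom, {\em Homotopy classes that are trivial mod $\mathcal F$}, Algebr Geom Topol {\bf 1} (2001) 381--409.
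\bibitem{As} L.Astey, {\em Geometric dimension of bundles over real projective spaces}, Quart J Math Oxford {\bf 31} (1980) 139--155.
\bibitem{AH} M.F.Atiyah and F.Hirzebruch, {\em Quelques th\'eor\`emes de non-plongement pour les vari\'et\'es diff\'erentiables}, Bull Soc Math France {\bf 87} (1959) 383--396.
\bibitem{Da} D.M.Davis, {\em Vector fields on $RP^m\times RP^n$}, Proc Amer Math Soc {\bf 140} (2012) 4381--4388. Numbering as in arXiv:1012.3952.
\bibitem{DHS} E.S.Devinatz, M.J.Hopkins, and J.H.Smith, {\em Nilpotence and stable homotopy theory I}, Annals of Math {\bf 128} (1988) 207--241.
\bibitem{Ha} A.Hattori, {\em Integral characteristic numbers for weakly almost complex manifolds}, Topology {\bf 5} (1966) 259--280.
\bibitem{Hi} M.W.Hirsch, {\em Immersions of manifolds}, Trans Amer Math Soc {\bf 93} (1959) 242--276.
\bibitem{HS} M.J.Hopkins and J.H.Smith, {\em Nilpotence and stable homotopy theory II}, Annals of Math {\bf 148} (1998) 1--49.
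\bibitem{Ja} I.M.James, {\em On the immersion problem for real projective spaces}, Bull Amer Math Soc {\bf 69} (1963) 231--238.
\bibitem{Mat} A.Mathew, {\em Examples of descent up to nilpotence}, in Geometric and topological aspects of the representation theory of finite groups, Springer (2018). arXiv:1701.01528.
\bibitem{MNN} A.Mathew, N.Naumann, and J.Noel, {\em Nilpotence and descent in equivariant stable homotopy theory}, Advances in Math {\bf 305} (2017) 994--1084.
\bibitem{May} K.H.Mayer, {\em Elliptische Differentialoperatoren und Ganzzahligkeitss\"atze f\"ur charakteristische Zahlen}, Topology {\bf 4} (1965) 295--313.
\bibitem{SW} H.-J.Song and W.S.Wilson, {\em On the nonimmersion of products of real projective spaces}, Trans Amer Math Soc {\bf 318} (1990) 327--334.
\bibitem{Va} V.A.Vassiliev, {\em A geometric realization of the homology of classical Lie groups, and complexes $S$-dual to flag manifolds}, Algebra i Analiz {\bf 3} (1991), no.~4, 113--120.
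\bibitem{We} M.Weiss, {\em Orthogonal calculus}, Trans Amer Math Soc {\bf 347} (1995) 3743--3796.
\end{thebibliography}
\end{document}
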